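\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rd}{{\R^d}}
\newcommand{\Rtd}{{\R^{2d}}}
\newcommand{\ltd}{{L^2(\R^d)}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\bone}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
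\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A critical density in sampled STFT phase retrieval]{A critical density in sampled \\ STFT phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grohs and Liehr showed that samples of a spectrogram on a separable or symplectic lattice never determine all of $L^2(\mathbb R^d)$, whatever the window and the density. We prove that a critical density nevertheless exists if one asks which functions are determined, and that it is the critical density of the problem with phases. Let $\mathcal L\subseteq\mathbb R^{2d}$ be any lattice of density greater than one. Then, for a generic Schwartz window, every compactly supported function is determined up to a global phase, among all square-integrable functions, by its spectrogram on $\mathcal L$. One window and one lattice serve for supports of all sizes, and no knowledge of the support is used. For these windows the counterexamples to uniqueness form a meager set. Below density one, every function is a counterexample for every window. The result follows from a rigidity theorem: a function whose samples are dominated in modulus by those of a compactly supported function $f$ is a multiple of $f$. In particular, $f$ is the solution of a convex program and is determined among all mixed states.
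\end{abstract}

\maketitle

\section{Introduction}

The short-time Fourier transform (STFT) of $f\in\ltd$ with window $g\in\ltd$ is
$$
V_gf(x,\omega)=\int_\Rd f(t)\overline{g(t-x)}e^{-2\pi i\omega\cdot t}\,dt .
$$
Let $\cL=L\Z^{2d}$, $L\in\mathrm{GL}_{2d}(\R)$, be a lattice, and let $D(\cL)=|\det L|^{-1}$ be its density. Recovery of $f$ from the complex samples of $V_gf$ on $\cL$ is governed by the density theorem of Rieffel and Bekka \cite{Bekka,Heil}. It is impossible if $D(\cL)<1$, and possible for a suitable window if $D(\cL)\geq1$.

In \emph{STFT phase retrieval} only the moduli of the samples are known. We write $f\sim h$ if $f=\nu h$ with $|\nu|=1$. As in \cite{GL}, we collect the functions that cannot be recovered in the set
$$
\cN(g,\cL)=\big\{f\in\ltd:\ \exists h\in\ltd,\ h\nsim f,\ |V_gh|=|V_gf|\text{ on }\cL\big\}.
$$
Extending the univariate results of \cite{AW,GLbarrier}, Grohs and Liehr \cite{GL} proved that $\cN(g,\cL)$ contains an infinite-dimensional cone for every window and every separable or symplectic lattice. Thus no density gives uniqueness on all of $\ltd$.

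Uniqueness has since been restored by changing the measurements. One can sample on square-root lattices \cite{GLsqrt} or on irregular uniformly discrete sets \cite{DGLT}. One can also use four windows, which in dimension one suffice on lattices of density at least two \cite{GLR,SZ}.

The present article keeps the original measurements, namely one window and one lattice. We ask whether $\cN(g,\cL)$ is large or exceptional, whether it can avoid the functions met in applications, and how dense the lattice must be for this to happen.

\subsection{Motivation: finite objects in ptychography}

In ptychography, $g$ is a probe which is moved over an object $f$ along a raster $\mathcal A$, and a detector records intensities on a pixel grid $\mathcal B$. The data are the values of $|V_gf|$ on the lattice $\mathcal A\times\mathcal B$, see \cite[Section 1.1]{GL}. An object of finite extent is a compactly supported function.

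Lattice uniqueness theorems for such functions are known. With the Gaussian window, two functions in $L^4[-c/2,c/2]$ are distinguished by the samples on $\Z\times(2c)^{-1}\Z$ \cite{GLinj}. Other windows and higher dimensions are treated in \cite{GLS}. In these theorems both functions are assumed to be supported in one given set, and the frequency grid is refined as this set grows. It is desirable to have one measurement scheme for objects of all sizes, whose data exclude every competing function, compactly supported or not.

\subsection{Contributions}

Let $\cS=\cS(\Rd)$ be the Schwartz space with its Fr\'echet topology. Our first theorem provides such a scheme on every lattice above the critical density of the linear problem.

\begin{theorem}\label{thm:main}
Let $d\geq1$, and let $\cL\subseteq\Rtd$ be an arbitrary lattice.
\begin{enumerate}
\item If $D(\cL)>1$, then there is a dense $G_\delta$ set $\cW(\cL)\subseteq\cS$ with the following property. For every $g\in\cW(\cL)$, every compactly supported $f\in\ltd$ and every $h\in\ltd$,
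$$
|V_gh(\lambda)|=|V_gf(\lambda)|\ \ \forall\lambda\in\cL\quad\implies\quad h\sim f .
$$
\item If $D(\cL)<1$, then $\cN(g,\cL)=\ltd$ for every $g\in\ltd$.
\end{enumerate}
\end{theorem}

The second statement is immediate from the density theorem and shows that the first is sharp. By Baire's theorem, one window can serve countably many lattices, for instance all lattices of density greater than one with a rational generating matrix. Applying the Fourier transform, we can also arrange that the same window determines all functions with compact spectrum.

Theorem \ref{thm:main} settles the Baire category of the set of counterexamples for generic windows.

\begin{corollary}\label{cor:meager}
If $D(\cL)>1$ and $g\in\cW(\cL)$, then $\cN(g,\cL)$ is meager in $\ltd$.
\end{corollary}

This has no finite-dimensional counterpart. A dimension count shows that at least $2n-1$ moduli are needed to determine a generic vector of $\C^n$, so that the redundancy is essentially two. In Corollary \ref{cor:meager} the redundancy $D(\cL)$ may be as close to one as we please.

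Both results come from a stronger statement, in which only the order of magnitude of the samples is used.

\begin{theorem}\label{thm:rigid}
Let $D(\cL)>1$. The set $\cW(\cL)$ can be chosen so that the following holds for every $g\in\cW(\cL)$. If $f\in\ltd$ is compactly supported, $h\in\ltd$, and
$$
|V_gh(\lambda)|\leq M\,|V_gf(\lambda)|\quad\forall\lambda\in\cL
$$
for some $M>0$, then $h$ is a scalar multiple of $f$.
\end{theorem}

As a consequence, the infinite-dimensional versions of the convex relaxations known as PhaseMax \cite{BR,GS} and PhaseLift \cite{CSV} are exact. Put $g_\lambda(t)=e^{2\pi i\omega\cdot t}g(t-x)$ for $\lambda=(x,\omega)$.

\begin{corollary}\label{cor:convex}
Let $D(\cL)>1$ and $g\in\cW(\cL)$, and let $0\neq f\in\ltd$ be compactly supported. Then the following holds:
\begin{enumerate}
\item Choose $\lambda_0\in\cL$ with $V_gf(\lambda_0)\neq0$. The functional $\operatorname{Re}V_gh(\lambda_0)$ has a unique maximizer $h$ subject to $|V_gh|\leq|V_gf|$ on $\cL$, and $h\sim f$.
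\item The only bounded positive operator $\rho$ with $\langle\rho g_\lambda,g_\lambda\rangle=|V_gf(\lambda)|^2$ for all $\lambda\in\cL$ is $\rho=\langle\cdot,f\rangle f$.
\item If $\{g_\lambda\}_{\lambda\in\cL}$ is a frame and $|V_gh_j|\to|V_gf|$ in $\ell^2(\cL)$, then $\min_{|\nu|=1}\|h_j-\nu f\|_2\to0$.
\end{enumerate}
\end{corollary}

The closest earlier work concerns the Gaussian window in dimension one. Alaifari, Bartolucci and Wellershoff \cite{ABW} showed that $\cN(g,\cL)$ is then dense, but in general not the whole space. Wellershoff \cite{Wel} found a dense class of functions which are determined on suitable lattices, namely those whose Bargmann transform has exponential type. The category argument behind Corollary \ref{cor:meager} applies to any such dense class. Those results rest on the theory of entire functions. The conclusion of Theorem \ref{thm:main}(1) is false for the Gaussian on every separable lattice (Section \ref{sec:examples}), and our mechanism is a different one.

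The idea is as follows. Above density one, the functions $g_\lambda$ satisfy linear relations $\sum a(\lambda)g_\lambda=0$. Add to $g$ a small and distant copy of a test function $\gamma$. A translate of the relation then annihilates the old window and leaves a linear functional of $h$, which the triangle inequality bounds by the phaseless data. As $a$ and $\gamma$ vary, these bounds force a bounded multiplier to preserve the space of relations, and for a dense set of windows such a multiplier is constant.

\subsection{Outline}

Section \ref{sec:prelim} fixes the notation and states the results we quote. In Sections \ref{sec:slabs} and \ref{sec:admissible} we construct relations and a dense class of well-behaved windows. Section \ref{sec:separation} contains the multiplier argument and Section \ref{sec:perturb} the perturbation of the window. The results above are proved in Section \ref{sec:implications}, and their hypotheses are discussed in Section \ref{sec:examples}. Two technical proofs are deferred to the Appendix.

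\section{Preliminaries}\label{sec:prelim}

Throughout, $|\cdot|$ denotes the maximum norm on $\Rd$, and lattice points are written as $\lambda=(x_\lambda,\omega_\lambda)$. We abbreviate $D=D(\cL)$ and $\ell^2=\ell^2(\cL)$. A function is \emph{bandlimited} if its Fourier transform has compact support. Bandlimited Schwartz functions are dense in $\cS$.

\subsection{Time-frequency analysis}

For $z=(x,\omega)$ and $z'=(x',\omega')$ let
$$
W_zf(t)=e^{2\pi i\omega\cdot(t-x/2)}f(t-x),\qquad \sigma(z,z')=\omega\cdot x'-x\cdot\omega' .
$$
Then $W_zW_{z'}=e^{\pi i\sigma(z,z')}W_{z+z'}$. The characters of $\cL$ are the functions $\chi_s(\lambda)=e^{2\pi i\sigma(s,\lambda)}$, $s\in\Rtd$. Bounded sequences act on $\ell^2$ by multiplication.

For $g\in\cS$ the analysis operator $C_g:\ltd\to\ell^2$ and its adjoint are
$$
C_gf(\lambda)=\langle f,W_\lambda g\rangle,\qquad C_g^*a=\sum_{\lambda\in\cL}a(\lambda)W_\lambda g .
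$$
Thus $|C_gf|=|V_gf|$ on $\cL$. The operator norm $\|C_g\|$ is a continuous seminorm on $\cS$, and $C_\psi^*C_\phi$ maps $\cS$ into $\cS$ for $\psi,\phi\in\cS$ \cite{Groechenig}. The twisted translations
$$
\tau_\mu a(\lambda)=e^{\pi i\sigma(\mu,\lambda)}a(\lambda-\mu),\qquad \mu\in\cL,
$$
are unitary, satisfy $\tau_\mu\delta_0=\delta_\mu$, and obey
\begin{equation}\label{eq:cov}
C_g^*\tau_\mu=W_\mu C_g^*,\qquad C_{W_sg}^*=W_sC_g^*\,\overline{\chi_s}.
\end{equation}
If $\Omega$ is a fundamental domain of $\cL$, then $|\Omega|=1/D$, and Moyal's identity gives
\begin{equation}\label{eq:avg}
\int_\Omega\sum_{\lambda\in\cL}|\langle W_z\psi,W_\lambda u\rangle|^2\,dz=\|\psi\|_2^2\|u\|_2^2,\qquad \psi,u\in\ltd .
\end{equation}
Hence $\|u\|_2^2=1/D$ if $\{W_\lambda u\}_{\lambda\in\cL}$ is a Parseval frame, and $D\leq1$ if it is an orthonormal system.

\subsection{Quoted results}

\begin{theorem}\label{thm:quoted}
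Let $\cL\subseteq\Rtd$ be a lattice.
\begin{enumerate}
\item If $D<1$, then $\{W_\lambda u\}_{\lambda\in\cL}$ is incomplete for every $u\in\ltd$. If $D\geq1$, then it is a Parseval frame for some $u$. If $D\leq1$, then it is an orthonormal system for some $u$.
\item If $D>1$ and $\sigma$ takes an irrational value on $\cL\times\cL$, then $\{W_\lambda g\}_{\lambda\in\cL}$ is a frame for some $g\in\cS$.
\item For $0\neq f\in\ltd$ the functions $W_\lambda f$, $\lambda\in\cL$, are linearly independent.
\item A weak$^*$ closed, translation-invariant subspace of $\ell^\infty(\cL)$ which contains the trivial character, and no other character, consists of the constant sequences.
\end{enumerate}
\end{theorem}

Item (1) is Bekka's theorem \cite{Bekka}. Its last assertion follows from the second one, applied to the adjoint lattice, and the Wexler--Raz relations \cite{GK}. Item (2) is due to Jakobsen and Luef \cite[Theorem 5.4]{JL}, see also \cite{ETV}. Item (3) is Linnell's theorem \cite{Linnell}. Item (4) expresses that points are sets of spectral synthesis \cite[Section 7.2]{Rudin}.

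\subsection{Invariant subspaces and relations}

A closed subspace $V\subseteq\ell^2$ is \emph{invariant} if $\tau_\mu V=V$ for all $\mu\in\cL$. We write $P_V$ for the orthogonal projection onto $V$. The von Neumann dimension of an invariant subspace is
$$
\dim_\cL V=\|P_V\delta_0\|^2=1-\dist(\delta_0,V)^2 .
$$
It is the value at $P_V$ of a faithful finite trace on the commutant of the $\tau_\mu$, see \cite{Bekka}. We use three standard consequences. Nested invariant subspaces of equal dimension coincide. One has $\dim_\cL(V\cap V')\geq\dim_\cL V+\dim_\cL V'-1$. Finally, the dimensions of linearly independent invariant subspaces add up to at most one.

\begin{definition}
A \emph{relation} of $g\in\cS$ is an element of the invariant subspace $K_g=\ker C_g^*$. We put $k_\cL(g)=\dim_\cL K_g$.
\end{definition}

\begin{lemma}\label{lem:k}
For every lattice $\cL$ the following holds:
\begin{enumerate}
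\item The function $k_\cL$ is upper semicontinuous on $\cS$.
\item For $g_0,g_1\in\cS$ we have $k_\cL(g_0+tg_1)\leq k_\cL(g_1)$ for all but countably many $t\in\C$.
\item $\inf_{\cS}k_\cL\leq\max\{0,1-1/D\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Proof of (1).} Since $K_g^\perp=\overline{\ran C_g}$, we have
\begin{equation}\label{eq:kinf}
k_\cL(g)=\inf_{f\in\ltd}\|\delta_0-C_gf\|^2 ,
\end{equation}
which is an infimum of continuous functions.

\textbf{Proof of (2).} The space $V_t=K_{g_0+tg_1}\cap K_{g_1}^\perp$ has dimension at least $k_\cL(g_0+tg_1)-k_\cL(g_1)$. Suppose that $\sum_iv_i=0$ with $v_i\in V_{t_i}$ and finitely many distinct $t_i$. Applying $C_{g_0}^*$ gives $C_{g_1}^*\sum_it_iv_i=0$. Hence $\sum_it_iv_i=0$, because this vector lies in $K_{g_1}^\perp$. Iteration gives $\sum_it_i^mv_i=0$ for all $m\geq0$, so every $v_i$ vanishes. The spaces $V_t$ are therefore linearly independent, and only countably many have positive dimension.

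\textbf{Proof of (3).} By Theorem \ref{thm:quoted}(1) there is $u\in\ltd$ such that $C_u$ is a contraction, $C_uC_u^*$ is a projection, and $\|u\|_2^2=\min\{1,1/D\}$. As $C_uu=C_uC_u^*\delta_0$, we get $\|\delta_0-C_uu\|^2=1-\|u\|_2^2$. For $g\in\cS$,
$$
\|C_gu-C_uu\|=\|C_u(g-u)\|\leq\|g-u\|_2 .
$$
Let $g$ tend to $u$ in $\ltd$ and use \eqref{eq:kinf}.
\end{proof}

The next lemma says that the relations of a window detect every function.

\begin{lemma}\label{lem:full}
Let $D>1$, $g\in\cS$ and $y\in\ltd$. If $C_\gamma y\perp K_g$ for all $\gamma\in\cS$, then $y=0$.
\end{lemma}

\begin{proof}
See Appendix \ref{app:A}.
\end{proof}

\section{Main results}

In Sections \ref{sec:slabs}--\ref{sec:perturb} we assume that $D>1$, and we write $k=k_\cL$.

\subsection{Relations in slabs}\label{sec:slabs}

Let $\Sigma_N=\{\lambda\in\cL:|\omega_\lambda|\leq N\}$. We call $a\in\ell^2$ a \emph{slab sequence} if it is supported in $\Sigma_N$ for some $N$. The slab sequences in $K_g$ form a linear space $K_g^\circ$, whose closure is invariant. We show that bandlimited windows have many relations of this kind, whereas compactly supported functions have none.

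\begin{lemma}\label{lem:slab}
If $g\in\cS$ is bandlimited, then $\dim_\cL\overline{K_g^\circ}\geq1-1/D$. Consequently, $k\geq1-1/D$ on $\cS$.
\end{lemma}

\begin{proof}
Let $\supp\hat g\subseteq[-T,T]^d$ and $N>0$. For $\eta\in\Rd$ put
$$
\Sigma(\eta)=\{\lambda\in\cL:|\omega_\lambda-\eta|\leq N\},\qquad A_\eta=C_g^*\bone_{\Sigma(\eta)} .
$$
Let $U_\eta$ be the partial isometry in the polar decomposition of $A_\eta$, and let $u_\eta=U_\eta\delta_0$. Since $U_\eta$ is the strong limit of $A_\eta(A_\eta^*A_\eta+\varepsilon)^{-1/2}$ as $\varepsilon\to0$, the vector $u_\eta$ depends measurably on $\eta$. By \eqref{eq:cov} we have $U_{\eta+\omega_\mu}=W_\mu U_\eta\tau_\mu^*$, and therefore $U_\eta\delta_\mu=W_\mu u_{\eta-\omega_\mu}$.

The functions in the range of $U_\eta$ have spectrum in $\{\xi:|\xi-\eta|\leq N+T\}$. Thus, for $\phi\in\ltd$,
$$
\sum_{\mu\in\cL}|\langle\phi,W_\mu u_{\eta-\omega_\mu}\rangle|^2=\|U_\eta^*\phi\|^2\leq\int_{|\xi-\eta|\leq N+T}|\hat\phi(\xi)|^2\,d\xi .
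$$
Integration over $\eta\in\Rd$ gives
$$
\int_\Rd\sum_{\mu\in\cL}|\langle\phi,W_\mu u_\eta\rangle|^2\,d\eta\leq(2N+2T)^d\|\phi\|_2^2 .
$$
Take $\phi=W_z\psi$ with $\|\psi\|_2=1$ and integrate over $z\in\Omega$. By \eqref{eq:avg},
$$
\int_\Rd\|u_\eta\|_2^2\,d\eta\leq(2N+2T)^d/D .
$$
Hence there is $\eta$ with $|\eta|\leq N$ and $\|u_\eta\|_2^2\leq(1+T/N)^d/D$. For this $\eta$ we have $0\in\Sigma(\eta)$. So $a=\delta_0-U_\eta^*U_\eta\delta_0$ is a relation supported in $\Sigma(\eta)$, and $\|\delta_0-a\|=\|u_\eta\|_2$. Letting $N\to\infty$ yields $\dist(\delta_0,K_g^\circ)^2\leq1/D$. The last assertion follows from Lemma \ref{lem:k}(1) and the density of bandlimited windows.
\end{proof}

The proof of the following lemma uses a familiar comparison of volume and boundary for operators of finite range, as in \cite{Elek}.

\begin{lemma}\label{lem:noslab}
Let $0\neq f\in\ltd$ be compactly supported, and let $b$ be a slab sequence. If $\langle C_\gamma f,b\rangle=0$ for all $\gamma\in\cS$, then $b=0$.
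\end{lemma}

\begin{proof}
Let $\supp f\subseteq[-r,r]^d$ and $c(\lambda)=\overline{b(-\lambda)}$. The hypothesis says that the locally finite sum $\sum_\lambda c(\lambda)W_\lambda f$ vanishes. The same then holds with $\tau_\mu c$ in place of $c$. Suppose that $c\neq0$. After a translation we may assume that $c(0)\neq0$.

Choose $N$ so large that $\supp c\subseteq\Sigma_N$ and that $F=\{\lambda\in\Sigma_N:|x_\lambda|\leq R\}$ has at least $c_0R^d$ elements for all large $R$, where $c_0>0$. The matrix $A=(\tau_\mu c(\lambda))_{\lambda,\mu\in F}$ has constant diagonal $c(0)$, and $\|A\|_{\mathrm{HS}}^2\leq\#F\,\|c\|^2$. Therefore
$$
\rank A\geq\frac{|\tr A|^2}{\|A\|_{\mathrm{HS}}^2}\geq c_0R^d\,\frac{|c(0)|^2}{\|c\|^2}.
$$
On the other hand, the layer $\{\lambda\in\Sigma_{2N}:R<|x_\lambda|\leq R+2r\}$ has $O(R^{d-1})$ elements. For large $R$, some linear combination $c'$ of the $\tau_\mu c$, $\mu\in F$, thus vanishes on the layer but not identically on $F$. It is supported in $\Sigma_{2N}$, and $\sum_\lambda c'(\lambda)W_\lambda f=0$.

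The terms with $|x_\lambda|\leq R$ are supported in $\{|t|\leq R+r\}$, and all other nonzero terms vanish on this set. So the former add up to zero. This is a nontrivial finite linear dependence, contrary to Theorem \ref{thm:quoted}(3).
\end{proof}

\subsection{Admissible windows}\label{sec:admissible}

At the windows where $k$ attains its lower bound, the relations depend continuously on the window.

\begin{lemma}\label{lem:cont}
Let $g_j\to g$ in $\cS$, where $k(g)=1-1/D$. Let $V_j\subseteq K_{g_j}$ be invariant subspaces with $\dim_\cL V_j\geq1-1/D$. Then $P_{V_j}\to P_{K_g}$ strongly.
\end{lemma}

\begin{proof}
Put $q_j=P_{V_j}\delta_0$ and $q=P_{K_g}\delta_0$. Consider a subsequence along which $q_j$ converges weakly to some $p$. Since $C_{g_j}^*\to C_g^*$ in norm, we have $p\in K_g$. Along the subsequence,
$$
\|q_j\|^2=\langle q_j,\delta_0\rangle\to\langle p,\delta_0\rangle=\langle p,q\rangle\eqqcolon m,
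$$
and $m\geq1-1/D=\|q\|^2$. Hence $\|q_j-q\|^2\to\|q\|^2-m\leq0$. This proves that $q_j\to q$. All the projections commute with the $\tau_\mu$, so the claim follows.
\end{proof}

\begin{lemma}\label{lem:exist}
There is a bandlimited $g\in\cS$ with $k(g)=1-1/D$.
\end{lemma}

\begin{proof}
See Appendix \ref{app:B}.
\end{proof}

\begin{definition}
A window $g\in\cS$ is \emph{admissible} if it is bandlimited, $k(g)=1-1/D$, and the support of $P_{K_g}\delta_0$ generates the group $\cL$.
\end{definition}

\begin{proposition}\label{prop:adm}
The admissible windows are dense in $\cS$. If $g$ is admissible, then the following holds:
\begin{enumerate}
\item $K_g^\circ$ is dense in $K_g$.
\item Every $\kappa\in\ell^\infty(\cL)$ with $\kappa K_g\subseteq K_g$ is constant.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Density.} Let $\mathcal C=\{g\in\cS:k(g)=1-1/D\}$. This is a $G_\delta$ set by Lemmas \ref{lem:k}(1) and \ref{lem:slab}. Apply Lemma \ref{lem:k}(2) with an arbitrary bandlimited $g_0$ and the window $g_1$ from Lemma \ref{lem:exist}. It follows that the bandlimited elements of $\mathcal C$ are dense in $\cS$.

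Let $\cM\subsetneq\cL$ be a subgroup of finite index. Then $D(\cM)<D$, so the set $\{g\in\cS:k_\cM(g)<1-1/D\}$ is nonempty by Lemma \ref{lem:k}(3). It is open and dense by parts (1) and (2) of that lemma. There are countably many $\cM$, so a dense set of windows $g$ lies in $\mathcal C$ and in all these sets.

For such a window, the support of $q=P_{K_g}\delta_0$ generates $\cL$. Otherwise it would be contained in some $\cM$ as above. Then $q$ would be a relation over $\cM$, and we would get $k_\cM(g)\geq1-\|\delta_0-q\|^2=1-1/D$, a contradiction. Finitely many points of $\supp q$ already generate $\cL$. Now approximate $g$ by bandlimited $g_j\in\mathcal C$. By Lemma \ref{lem:cont}, the sequence $P_{K_{g_j}}\delta_0$ is nonzero at these points for large $j$. Thus $g_j$ is admissible for large $j$.

\textbf{Proof of (1).} By Lemma \ref{lem:slab}, the nested spaces $\overline{K_g^\circ}$ and $K_g$ have the same dimension.

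\textbf{Proof of (2).} The set $\mathfrak A=\{\kappa\in\ell^\infty(\cL):\kappa K_g\subseteq K_g\}$ is a weak$^*$ closed algebra containing the constants. It is translation-invariant, since $\tau_\mu\kappa\tau_\mu^*=\kappa(\cdot-\mu)$. Let $\chi\in\mathfrak A$ be a character. By compactness of the dual group, $\overline\chi$ is a pointwise limit of positive powers of $\chi$, so $\overline\chi\in\mathfrak A$. Hence $\chi$ commutes with $P_{K_g}$, and $\chi P_{K_g}\delta_0=P_{K_g}\delta_0$. Thus $\chi=1$ on a generating set of $\cL$, so $\chi$ is trivial. Theorem \ref{thm:quoted}(4) gives the claim.
\end{proof}

\subsection{Separation of two functions}\label{sec:separation}

For $a\in\ell^2$, $\gamma\in\cS$ and $f,h\in\ltd$ define
$$
\Phi(a,\gamma;f,h)=|\langle C_\gamma h,a\rangle|-\sum_{\lambda\in\cL}|a(\lambda)|\,|C_\gamma f(\lambda)| .
$$
For $f,h$ in the unit ball, $\Phi$ is Lipschitz in $a$ with constant $2\|C_\gamma\|$. Approximating $a$ by finitely supported sequences, we see that $\Phi$ is weakly continuous in $(f,h)$ on bounded sets.

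\begin{proposition}\label{prop:sep}
Let $g$ be admissible. Let $f,h\in\ltd$ be linearly independent, with $f$ compactly supported. Then $\Phi(a,\gamma;f,h)>0$ for some $a\in K_g^\circ$ and some $\gamma\in\cS$.
\end{proposition}

\begin{proof}
Assume that $\Phi(a,\gamma;f,h)\leq0$ for all $a\in K_g^\circ$ and $\gamma\in\cS$.

\textbf{Step 1: a multiplier.} Fix $a\in K_g^\circ$. By assumption, $C_\gamma f\mapsto\langle C_\gamma h,a\rangle$ is a well-defined linear functional on $\{C_\gamma f:\gamma\in\cS\}$, and it is bounded by the seminorm $c\mapsto\sum_\lambda|a(\lambda)||c(\lambda)|$. The Hahn--Banach theorem provides a sequence $b$ with
\begin{equation}\label{eq:HB}
|b|\leq|a|\ \text{ on }\cL,\qquad \langle C_\gamma h,a\rangle=\langle C_\gamma f,b\rangle\quad\forall\gamma\in\cS .
\end{equation}
In particular, $b$ is a slab sequence. By Lemma \ref{lem:noslab} it is the only slab sequence satisfying the identity in \eqref{eq:HB}. Consequently, $b$ depends linearly on $a$. For each $\lambda$, the linear functional $a\mapsto b(\lambda)$ is dominated by $|a(\lambda)|$, so it is a multiple of $a\mapsto a(\lambda)$. Hence there is one sequence $\kappa$ with $|\kappa|\leq1$ such that $b=\kappa a$ for all $a\in K_g^\circ$.

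\textbf{Step 2: the multiplier preserves relations.} Let $\psi,\phi\in\cS$ with $\phi$ bandlimited, and put $\gamma=C_\psi^*C_\phi g\in\cS$. The operator $C_\psi^*C_\phi$ commutes with every $W_\lambda$, $\lambda\in\cL$, so $C_\gamma^*=C_\psi^*C_\phi C_g^*$. As $C_g^*a=0$, equation \eqref{eq:HB} gives
$$
0=\langle h,C_\gamma^*a\rangle=\langle f,C_\gamma^*b\rangle=\langle C_\psi f,C_\phi C_g^*b\rangle .
$$
Both $C_g^*b$ and $\phi$ are bandlimited, so $C_\phi C_g^*b$ is a slab sequence. Since $\psi$ is arbitrary, this sequence vanishes by Lemma \ref{lem:noslab}. Its value at the origin is $\langle C_g^*b,\phi\rangle$, and $\phi$ ranges over a dense subset of $\ltd$. Therefore $C_g^*b=0$. We have shown that $\kappa K_g^\circ\subseteq K_g$.

\textbf{Step 3: conclusion.} By Proposition \ref{prop:adm} we have $\kappa K_g\subseteq K_g$, and $\kappa$ is constant. Now \eqref{eq:HB} says that $C_\gamma(h-\overline\kappa f)$ is orthogonal to $K_g^\circ$, hence to $K_g$, for all $\gamma\in\cS$. Lemma \ref{lem:full} yields $h=\overline\kappa f$, a contradiction.
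\end{proof}

\subsection{Perturbation of the window}\label{sec:perturb}

We now show that any one of the quantities $\Phi$ can be controlled by the phaseless samples after an arbitrarily small change of the window.

\begin{proposition}\label{prop:perturb}
Let $g,\gamma\in\cS$, $a\in K_g^\circ$ and $r,\eta>0$. Every neighborhood of $g$ in $\cS$ contains a window $g'$ with the following property. If $\|f\|_2,\|h\|_2\leq1$, $\supp f\subseteq[-r,r]^d$ and $|C_{g'}h|\leq|C_{g'}f|$ on $\cL$, then
$$
\Phi(a,\gamma;f,h)\leq\eta .
$$
\end{proposition}

\begin{proof}
Fix $\theta>0$ with $3\theta\|C_\gamma\|\leq\eta/2$. Below, $R$ is a large parameter, and constants are independent of $R$.

\textbf{Step 1: a relation which avoids the support of $f$.} The set $\{\chi_\mu a:\mu\in\cL\}$ is totally bounded in $\ell^2$. Hence finitely many translates of
$$
B=\{\mu\in\cL:\|\chi_\mu a-a\|<\theta\}
$$
cover $\cL$, and $B$ is relatively dense in $\Rtd$. Choose $N$ so large that $\supp a\subseteq\Sigma_N$ and that
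$$
B_R=\{\mu\in B\cap\Sigma_N:|x_\mu|\leq R^2\}
$$
has at least $c_0R^{2d}$ elements for all large $R$, where $c_0>0$.

Let $V$ be the space of relations of $g$ supported in $\Sigma_{2N}$. It contains $\tau_\mu a$ for $\mu\in B_R$. Let $E$ be the orthogonal complement in $V$ of those elements of $V$ which vanish on $\{|x_\lambda|\leq R\}$. The ordinary dimension of $E$ is $O(R^d)$. Pick a finitely supported $a_0$ with $\|a-a_0\|<\theta/2$. Young's inequality, applied to each element of an orthonormal basis of $E$, gives
$$
\sum_{\mu\in\cL}\|P_E\tau_\mu a_0\|^2\leq\|a_0\|_{\ell^1}^2\dim E=O(R^d).
$$
For large $R$ there is therefore a point $\mu\in B_R$ with $\|P_E\tau_\mu a\|<\theta$. Put $\tilde a=a-\tau_\mu^*P_E\tau_\mu a$. Then
\begin{equation}\label{eq:close}
\|\tilde a-a\|<\theta,\qquad\|\chi_\mu\tilde a-a\|<2\theta,
\end{equation}
and $\tau_\mu\tilde a$ is a relation of $g$ which vanishes on $\{|x_\lambda|\leq R\}$.

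\textbf{Step 2: the new window.} Let $\zeta\in C_c^\infty(\Rd)$ be supported in $\{|t|\leq1/2\}$ and equal to one near the origin. Put $g_R=(1-\zeta(\cdot/R))g$ and $\beta(R)=\|C_{g_R}\|$. Then $\beta(R)=O(R^{-m})$ for every $m$. If $R>2r$ and $\supp f\subseteq[-r,r]^d$, then
\begin{equation}\label{eq:tail}
C_gf(\lambda)=C_{g_R}f(\lambda)\quad\text{whenever }|x_\lambda|>R .
\end{equation}
Define
$$
\varepsilon=\sqrt{\beta(R)}+e^{-R},\qquad g'=g+\varepsilon W_{-\mu}\gamma .
$$
Since $\mu\in B_R$, each Schwartz seminorm of $W_{-\mu}\gamma$ grows at most polynomially in $R$. Thus $g'\to g$ in $\cS$ as $R\to\infty$.

\textbf{Step 3: the estimate.} By \eqref{eq:cov} and $C_g^*\tau_\mu\tilde a=0$,
$$
C_{g'}^*\tau_\mu\tilde a=\varepsilon\,C_\gamma^*(\chi_\mu\tilde a).
$$
Moreover, $|C_{W_{-\mu}\gamma}f(\lambda+\mu)|=|C_\gamma f(\lambda)|$. Let $f,h$ be as in the statement. Using \eqref{eq:tail} on the support of $\tau_\mu\tilde a$, we obtain
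\begin{align*}
\varepsilon\,|\langle C_\gamma h,\chi_\mu\tilde a\rangle|
&=|\langle C_{g'}h,\tau_\mu\tilde a\rangle|
\leq\sum_{\lambda\in\cL}|\tau_\mu\tilde a(\lambda)|\,|C_{g'}f(\lambda)|\\
&\leq\|\tilde a\|\,\beta(R)+\varepsilon\sum_{\lambda\in\cL}|\tilde a(\lambda)|\,|C_\gamma f(\lambda)| .
\end{align*}
Dividing by $\varepsilon$ and using \eqref{eq:close} gives
$$
\Phi(a,\gamma;f,h)\leq3\theta\|C_\gamma\|+(\|a\|+\theta)\sqrt{\beta(R)} .
$$
This is at most $\eta$ for large $R$.
\end{proof}

\subsection{Implications for sampled STFT phase retrieval}\label{sec:implications}

Fix an orthonormal basis $\{e_i\}_{i\in\N}$ of $\ltd$ and put
$$
\Delta_n(f,h)=\max_{i,j\leq n}\big|\langle f,e_i\rangle\langle h,e_j\rangle-\langle f,e_j\rangle\langle h,e_i\rangle\big| .
$$
Two functions $f,h$ are linearly independent if and only if $\Delta_n(f,h)\geq1/n$ for all large $n$.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
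Let
$$
\cP_n=\big\{(f,h):\|f\|_2,\|h\|_2\leq1,\ \supp f\subseteq[-n,n]^d,\ \Delta_n(f,h)\geq1/n\big\}.
$$
With the weak topology this is a compact metrizable space. For a compact subset $\cP\subseteq\cP_n$ let
$$
\mathcal E(\cP)=\big\{g\in\cS:\ |C_gh|\leq|C_gf|\text{ on }\cL\text{ for some }(f,h)\in\cP\big\}.
$$
This set is closed in $\cS$. Indeed, $C_{g_j}f_j\to C_gf$ pointwise whenever $g_j\to g$ in $\cS$ and $f_j\to f$ weakly.

\textbf{Step 1: $\mathcal E(\cP_n)$ is nowhere dense.} We may assume that $\cP_n\neq\emptyset$. Let $g_0$ be admissible. By Proposition \ref{prop:sep} and compactness, there are $a_1,\dots,a_J\in K_{g_0}^\circ$, $\gamma_1,\dots,\gamma_J\in\cS$ and $\eta>0$ such that $\cP_n$ is the union of the compact sets
$$
\cP_{n,j}=\{(f,h)\in\cP_n:\Phi(a_j,\gamma_j;f,h)\geq3\eta\}.
$$
By Lemmas \ref{lem:slab} and \ref{lem:cont}, the window $g_0$ has an open neighborhood $\mathcal U$ in which every bandlimited $g$ has relations $a_j'\in K_g^\circ$ with
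$$
2\|C_{\gamma_j}\|\,\|a_j'-a_j\|<\eta,\qquad j=1,\dots,J .
$$
Fix such a $g$ and an index $j$. Proposition \ref{prop:perturb} yields windows $g'$ arbitrarily close to $g$ such that $\Phi(a_j',\gamma_j;f,h)\leq\eta$ for all $(f,h)\in\cP_n$ with $|C_{g'}h|\leq|C_{g'}f|$. These pairs satisfy $\Phi(a_j,\gamma_j;f,h)<2\eta$, so $g'\notin\mathcal E(\cP_{n,j})$.

Bandlimited windows are dense in $\mathcal U$. Hence none of the closed sets $\mathcal E(\cP_{n,j})$ has an interior point in $\mathcal U$, and the same is true of their finite union $\mathcal E(\cP_n)$. In particular, $g_0$ is not an interior point of $\mathcal E(\cP_n)$. The admissible windows are dense by Proposition \ref{prop:adm}, so $\mathcal E(\cP_n)$ has empty interior.

\textbf{Step 2: conclusion.} By Baire's theorem,
$$
\cW(\cL)\coloneqq\cS\setminus\bigcup_{n\in\N}\mathcal E(\cP_n)
$$
is a dense $G_\delta$ set. Let $g\in\cW(\cL)$, let $f\neq0$ be compactly supported, and let $|C_gh|\leq M|C_gf|$. After rescaling $f$ and $h$ we may assume that $M=1$ and $\|f\|_2,\|h\|_2\leq1$. If $h$ were not a multiple of $f$, then $(f,h)\in\cP_n$ for large $n$, so $g\in\mathcal E(\cP_n)$, a contradiction.

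It remains to treat $f=0$, that is, $C_gh=0$. By what was just shown, $h$ is then a multiple of every nonzero compactly supported function. Hence $h=0$.
\end{proof}

The case $f=0$ shows that $C_g$ is injective for every $g\in\cW(\cL)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Proof of (1).} Theorem \ref{thm:rigid} gives $h=\nu f$ with $\nu\in\C$. If $f\neq0$, then $C_gf\neq0$, and so $|\nu|=1$. If $f=0$, then $h=0$.

\textbf{Proof of (2).} By Theorem \ref{thm:quoted}(1) there is $y\neq0$ with $V_gy=0$ on $\cL$. For any $f$ and large $t$, the function $f+ty$ has the same samples as $f$ and a larger norm.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:meager}]
Since $C_g$ is injective, two inequivalent functions with the same phaseless samples are linearly independent. Thus $\cN(g,\cL)$ is the union of the sets
$$
\cN_n=\big\{f:\ \exists h,\ \|h\|_2\leq n,\ \Delta_n(f,h)\geq1/n,\ |C_gh|=|C_gf|\big\}.
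$$
Each $\cN_n$ is closed in $\ltd$, by weak compactness of the ball of radius $n$. By Theorem \ref{thm:main} it contains no compactly supported function, so it has empty interior.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
\textbf{Proof of (1).} By Theorem \ref{thm:rigid}, the feasible set is the disc $\{\nu f:|\nu|\leq1\}$. On this disc, $\operatorname{Re}(\nu V_gf(\lambda_0))$ has a unique maximum, attained at a point with $|\nu|=1$.

\textbf{Proof of (2).} For $\phi\in\ltd$ we have
$$
|\langle\rho^{1/2}\phi,g_\lambda\rangle|\leq\|\phi\|_2\|\rho^{1/2}g_\lambda\|_2=\|\phi\|_2\,|V_gf(\lambda)| .
$$
By Theorem \ref{thm:rigid}, the range of $\rho^{1/2}$ lies in $\C f$. So $\rho=c\langle\cdot,f\rangle f$, and any nonzero sample shows that $c=1$.

\textbf{Proof of (3).} The sequence $(h_j)$ is bounded by the lower frame inequality. If $h$ is the weak limit of a subsequence, then $|C_gh|=|C_gf|$, and hence $h\sim f$. Along this subsequence, $C_gh_j\to C_gh$ weakly and $\|C_gh_j\|\to\|C_gh\|$, so the convergence is in norm. The lower frame inequality gives $h_j\to h$. Every subsequence has a further subsequence of this kind, which proves the claim.
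\end{proof}

\subsection{Examples}\label{sec:examples}

The restrictions on the function and on the window in Theorem \ref{thm:main}(1) cannot simply be dropped.

\subsubsection{Example I}

Compact support cannot be replaced by rapid decay. On a separable lattice, the counterexamples of \cite{GL} are finite linear combinations of translates of $g(-\,\cdot\,)$. They are Schwartz functions whenever $g$ is.

\subsubsection{Example II}

Not every Schwartz window works, however dense the lattice. If $g$ is compactly supported, then two distant pieces of $f$ can be given independent phases. The Gaussian $g(t)=e^{-\pi t\cdot t}$ fails as well, by a variant of the constructions in \cite{AW,ABW}. Let $\cL=\mathcal A\times\mathcal B$, let $\beta\neq0$ lie in the dual lattice of $\mathcal B$, and let $q\neq0$ be compactly supported. The function $\tilde q(t)=e^{2\pi\beta\cdot t-\pi\beta\cdot\beta}q(t-\beta)$ satisfies
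$$
V_g\tilde q(x,\omega)=e^{2\pi\beta\cdot x-2\pi i\beta\cdot\omega}\,V_gq(x,\omega),
$$
and the factor on the right is real on $\cL$. Hence the compactly supported, linearly independent functions $q+i\tilde q$ and $q-i\tilde q$ have the same phaseless samples on $\cL$.

\section{Conclusion}

The lattice counterexamples of \cite{GL} exist at every density, but for generic Schwartz windows they become exceptional as soon as the density exceeds one. They then form a meager set and include no compactly supported function. In this sense the loss of the phases does not raise the critical density, in any dimension and on any lattice.

Several questions remain. Our windows come from a category argument, and we have no explicit example. Corollary \ref{cor:convex}(3) gives continuity of the reconstruction without a rate. Corollary \ref{cor:meager} is a statement about category and makes no claim about measure. Finally, we do not decide the case $D(\cL)=1$, where the relations on which the proof depends are no longer guaranteed to exist.

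\section{Appendix}

\subsection{Proof of Lemma \ref{lem:full}}\label{app:A}

The right translations $\tilde\tau_\mu=\overline{\chi_\mu}\tau_\mu$ commute with all $\tau_\lambda$. By the commutation theorem for twisted group von Neumann algebras, they generate the commutant of the $\tau_\lambda$. Call a closed subspace \emph{bi-invariant} if it is invariant under both families. The projection onto such a subspace commutes with every operator that commutes with the $\tau_\lambda$.

Suppose that $y\neq0$. Let $M\neq\{0\}$ be the closed span of the sequences $\tau_\mu C_\gamma y$ with $\mu\in\cL$ and $\gamma\in\cS$. By hypothesis, $M\subseteq K_g^\perp$. Since $\tilde\tau_\mu C_\gamma=C_{W_{-\mu}\gamma}$, the space $M$ is bi-invariant.

For $s\in\Rtd$, the space $\chi_sM$ is again bi-invariant, and $\chi_sM\subseteq K_{W_sg}^\perp$ by \eqref{eq:cov}. The polar part of $C_{W_sg}^*$ therefore maps $\chi_sM$ isometrically into $\ltd$ and intertwines $\tau_\lambda$ with $W_\lambda$.

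The closed span of all $\chi_sM$ is nonzero and invariant under all characters and all $\tau_\lambda$, so it equals $\ell^2$. Countably many of these spaces suffice to span, and their projections commute. Making them disjoint, we obtain an orthogonal decomposition $\ell^2=\bigoplus_jM_j$ into bi-invariant subspaces, together with partial isometries $U_j:\ell^2\to\ltd$ which have initial space $M_j$ and satisfy $U_j\tau_\lambda=W_\lambda U_j$.

For $i\neq j$, the operator $U_i^*U_j$ commutes with the $\tau_\lambda$, hence with $P_{M_j}$. Its range lies in $M_i$, so
$$
U_i^*U_j=U_i^*U_jP_{M_j}=P_{M_j}U_i^*U_j=0 .
$$
Thus $U=\sum_jU_j$ is an isometry, and the functions $W_\lambda U\delta_0=U\delta_\lambda$ are orthonormal. By \eqref{eq:avg} this forces $D\leq1$, a contradiction. \qed

\subsection{Proof of Lemma \ref{lem:exist}}\label{app:B}

Suppose first that $\sigma$ takes an irrational value on $\cL\times\cL$. By Theorem \ref{thm:quoted}(2), some Schwartz window generates a frame. This property is open in $\cS$, so some bandlimited $g\in\cS$ has it. The function $u=(C_g^*C_g)^{-1/2}g$ generates a Parseval frame, and $P_{K_g^\perp}=C_uC_u^*$. Hence $1-k(g)=\|u\|_2^2=1/D$.

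Now suppose that $\sigma$ is rational on $\cL\times\cL$. Choose $q\in\N$ such that $\cL_0=q\cL$ satisfies $\sigma(\cL_0,\cL)\subseteq2\Z$, and let $m=[\cL:\cL_0]$. For $\mu\in\cL_0$ the operator $\tau_\mu$ is an ordinary translation. Under the Fourier transform along $\cL_0$, the Gram operator $C_gC_g^*$ thus becomes multiplication by an $m\times m$ matrix $G_g(\vartheta)$, where $\vartheta$ runs over the dual torus of $\cL_0$. The entries of this matrix are jointly continuous in $(g,\vartheta)$ and are real-quadratic in $g$. Since $\|P_{K_g}\delta_\lambda\|$ does not depend on $\lambda$, we have
$$
1-k(g)=\frac1m\int\rank G_g(\vartheta)\,d\vartheta
$$
with respect to normalized Haar measure. Let $p$ be the maximum of $\rank G_g(\vartheta)$ over all $g\in\cS$ and all $\vartheta$. Lemma \ref{lem:k}(3) gives $p/m\geq1/D$.

By \eqref{eq:cov}, replacing $g$ by $W_sg$ translates $G_g$ on the torus, up to unitary conjugation, and every translation occurs in this way. So at each $\vartheta$ the rank $p$ is attained by some window. By continuity, it is attained on a neighborhood of $\vartheta$ by a bandlimited window. By compactness, there are bandlimited $g_1,\dots,g_J\in\cS$ such that at every $\vartheta$ one of the matrices $G_{g_j}(\vartheta)$ has rank $p$.

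Put $g^t=\sum_jt_jg_j$ for $t\in\R^J$. For each $\vartheta$, some $p\times p$ minor of $G_{g^t}(\vartheta)$ is a nonzero polynomial in $t$. By Fubini's theorem there is a $t$ such that $G_{g^t}(\vartheta)$ has rank $p$ for almost every $\vartheta$. Then $k(g^t)=1-p/m\leq1-1/D$, and equality holds by Lemma \ref{lem:slab}. \qed

\end{document}
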